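# Linear Decompositions of Constraints: Adaptive and Submodular Pathwidth Are Polynomially Equivalent

Claude

*Autonomous unpublished manuscript*

## Abstract

We study path decompositions of constraint satisfaction problems of unbounded arity. For tree decompositions, Marx showed that adaptive width and submodular width are bounded on the same classes of hypergraphs. Whether this also holds for path decompositions was recently raised as an open problem. We prove that it does: a hypergraph of adaptive pathwidth $a$ has submodular pathwidth $O(a^9)$. Both measures are bounded on a class exactly when the class has bounded submodular width and excludes a recursively defined configuration that we call a spider. As a consequence, we determine, without complexity assumptions, the hypergraph classes whose solution sets have nondeterministic read-once branching programs of fixed-parameter size. The main step compares pathwidth with treewidth for every polymatroid cost function on a spider-free graph.

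## 1. Introduction

A constraint satisfaction problem (CSP), or equivalently a join query, can have far too many solutions to list. One would therefore like to store the solutions in compact form. A basic format is the read-once branching program, a directed graph whose paths spell out the solutions one variable at a time. Such programs correspond to path decompositions of the constraint hypergraph, much as general factorised representations correspond to tree decompositions [2].

When the arity is bounded, the cost of a bag can be measured by its size. When it is unbounded, a large bag may be cheap, and the best decomposition may depend on the relations. Marx introduced two measures that account for this. *Adaptive width* [8] lets the decomposition depend on a weighting of the variables. *Submodular width* [9] lets it depend on a submodular cost function.

The two measures have different uses. Weightings give hard instances, because they can serve as logarithms of domain sizes. Submodular functions give upper bounds, because they describe the projections of arbitrary solution sets. Marx proved that the measures are polynomially related [9], so the two kinds of argument meet.

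Does the same happen for path decompositions? A recent study of circuits for join queries [12] considers the pathwidth and tree-depth versions of these measures, and leaves open whether Marx's equivalence carries over. We answer the question for pathwidth. Our results are the following.

1. Submodular pathwidth is at most a constant times the ninth power of adaptive pathwidth.
2. On classes of bounded submodular width, the only obstruction to bounding either measure is an *$n$-spider of height $h$*, for large $n$ and $h$. If a graph has no such spider, then its pathwidth is at most $46hn^4$ times its treewidth under *every* polymatroid cost function.
3. The instances on a class of hypergraphs have nondeterministic read-once branching programs of size $f(H)\cdot N^{O(1)}$ if and only if the class has bounded adaptive pathwidth. Here $H$ is the hypergraph and $N$ bounds the sizes of the relations.

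The closest predecessors of the second result concern bag size. Möhring [10] showed that pathwidth equals treewidth in graphs without asteroidal triples. Groenland *et al.* [6] showed that pathwidth is $O(h)$ times treewidth in graphs with no subdivided complete binary tree of height $h$. Excluding subdivided trees is too strong for our purposes, since one large hyperedge already contains them.

Lanzinger [7] recently compared adaptive and submodular width for sparse hypergraphs by finding one decomposition that serves all cost functions. Example 7 shows that this approach cannot give our result, even for acyclic hypergraphs.

The difficulty is that a recursive construction of a path decomposition keeps separators in its bags while it works on a subproblem, and the depth of our recursion is unbounded. We arrange that whenever a subproblem inherits separators of cost $t$, the remaining cost of every relevant neighborhood in it drops by a fixed fraction of $t$. The payments then telescope.

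## 2. Preliminaries

### 2.1 Graphs and Hypergraphs

Hypergraphs are finite and nonempty, and every vertex lies in some edge. Two vertices are adjacent in the *primal graph* if they share an edge. Graph terminology applied to a hypergraph refers to its primal graph.

For a vertex set $X$, let $N(X)$ be the set of vertices outside $X$ with a neighbor in $X$, and let $N[X]=X\cup N(X)$. A set is *connected* if it is nonempty and induces a connected subgraph. Sets $X$ and $Y$ are *apart* if $X\cap N[Y]=\emptyset$. This relation is symmetric.

### 2.2 Polymatroids

A *polymatroid* on $V$ is a monotone submodular function $b:2^V\to\mathbb R$ with $b(\emptyset)=0$. For a vector $\mu\in\mathbb R_{\ge0}^V$ we write $\mu(X)=\sum_{v\in X}\mu(v)$. Let
$$P(b)=\{\mu\ge 0:\ \mu(X)\le b(X)\text{ for all }X\subseteq V\}.$$
We use two standard facts [4].

First, for every $W\subseteq V$ some $\mu\in P(b)$ is supported on $W$ and has $\mu(W)=b(W)$. To obtain it, order $W$ and give each element its marginal cost.

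Second, if $\mu\in P(b)$, then
$$b^\mu(X)=\min_{Y\supseteq X}\,\bigl(b(Y)-\mu(Y)\bigr)$$
is a polymatroid. Directly from this formula,
$$b(X)-\mu(V)\ \le\ b^\mu(X)\ \le\ b(X)-\mu(X). \tag{1}$$

### 2.3 Width Measures

We assume the usual definitions of tree and path decompositions. For a polymatroid $b$ on the vertices of $G$, let $\mathrm{tw}_b(G)$ be the minimum, over tree decompositions, of the largest cost $b(B)$ of a bag. Define $\mathrm{pw}_b(G)$ in the same way using path decompositions. We write $\mathrm{pw}_b(X)$ for $\mathrm{pw}_b(G[X])$, with $\mathrm{pw}_b(\emptyset)=0$.

**Definition 1.** A polymatroid on a hypergraph $H$ is *edge-dominated* if $b(e)\le1$ for every edge $e$. The *submodular pathwidth* $\mathrm{spw}(H)$ is the maximum of $\mathrm{pw}_b(H)$ over such $b$. The *adaptive pathwidth* $\mathrm{apw}(H)$ is the maximum of $\mathrm{pw}_\mu(H)$ over vectors $\mu\ge0$ with $\mu(e)\le 1$ for every edge. Replacing pw by tw defines the submodular width $\mathrm{subw}(H)$ and the adaptive width $\mathrm{adw}(H)$.

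Clearly $1\le\mathrm{adw}(H)\le\mathrm{apw}(H)\le\mathrm{spw}(H)$.

**Theorem 2 (Marx [9]).** *Every hypergraph $H$ satisfies $\mathrm{subw}(H)=O(\mathrm{adw}(H)^4)$.*

The quantity $\mathrm{pw}_b(X)$ is monotone in $X$ and equals its maximum over the components of $G[X]$. Adding a set $S$ to every bag gives
$$\mathrm{pw}_b(X)\le b(S)+\mathrm{pw}_b(X\setminus S). \tag{2}$$
We need one more way to assemble decompositions.

**Lemma 3.** *If $\emptyset=R_0\subseteq R_1\subseteq\dots\subseteq R_k=V(G)$, then*
$$\mathrm{pw}_b(G)\le\max_i\Bigl(b\bigl(N(R_{i-1})\cup N(R_i)\bigr)+\mathrm{pw}_b\bigl(R_i\setminus N[R_{i-1}]\bigr)\Bigr).$$

*Proof.* The sets $B_i=N[R_i]\setminus R_{i-1}$ form a path decomposition. Each is the disjoint union of $S_i=N(R_{i-1})\cup N(R_i)$ and $Z_i=R_i\setminus N[R_{i-1}]$, and the vertices of $Z_i$ occur in no other bag. Replace $B_i$ by an optimal decomposition of $Z_i$ with $S_i$ added to every bag. ∎

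### 2.4 Branching Programs

An *instance* on $H$ gives each vertex a finite domain and each edge $e$ a relation $R_e$ on its vertices. A *solution* is an assignment whose restriction to each $e$ lies in $R_e$. Let $N$ be the largest size of a relation, or $2$ if that is larger.

**Definition 4.** A *(nondeterministic) read-once program* is a directed acyclic graph with a source and a sink. Each arc is unlabeled or assigns a value to one variable. Every source–sink path must assign each variable exactly once, in any order. The program *represents* the set of assignments spelled by these paths. Its *size* is its number of arcs.

The two measures bound program size from opposite sides. Both bounds use established methods, and we prove them in the appendices to keep the paper self-contained. See [12] for a broader account of circuit size bounds for join queries.

**Lemma 5.** *There is a computable function $f$ such that the solutions of any instance on $H$ are represented by a read-once program of size at most $f(H)N^{2\,\mathrm{spw}(H)+3}$.*

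**Lemma 6.** *Fix $H$ and $c\ge 0$. If the solutions of every instance on $H$ are represented by a read-once program of size $O(N^c)$, then $\mathrm{apw}(H)\le 2c+1$.*

## 3. Main Result

### 3.1 Spiders

One might hope that bounded adaptive pathwidth yields a single decomposition whose bags are covered, at least fractionally, by few edges. The following example rules this out.

**Example 7.** Fix $n\ge2$ and $h\ge1$, and consider strings over $\{1,\dots,n\}$. The hypergraph $H_{n,h}$ has a vertex $a_x$ for each string with $1\le|x|\le h$, and a vertex $c_x$ for each string with $|x|<h$. Let $A_x$ consist of the vertices $a_y$ with $y$ a nonempty prefix of $x$. The edges are the sets $A_{xi}\cup\{c_x\}$.

This hypergraph is acyclic. Let $V_x=\emptyset$ for $|x|=h$, and otherwise let
$$V_x=\{c_x,a_{x1},\dots,a_{xn}\}\cup V_{x1}\cup\dots\cup V_{xn}.$$

*The submodular pathwidth is at most $n$.* Given an edge-dominated $b$, put $b_x(X)=b(X\cup A_x)-b(A_x)$. We show by induction that $\mathrm{pw}_{b_x}(V_x)\le n(1-b(A_x))$.

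Number the children so that $\delta_i=b_x(\{a_{xi}\})$ is nondecreasing. Concatenate the decompositions of the sets $V_{xi}$, adding $a_{x1},\dots,a_{xi}$ to the bags of the $i$th one. These bags cost at most $i\delta_i+n(1-b(A_x)-\delta_i)$. Finish with the bag $\{c_x,a_{x1},\dots,a_{xn}\}$, which is covered by $n$ edges containing $A_x$.

*For $n\ge3$, every path decomposition has a bag with $h$ pairwise nonadjacent vertices.* Inductively, choose bags containing large independent subsets of $V_{x1}$, $V_{x2}$ and $V_{x3}$. Say the second bag lies between the other two. The connected set $V_{x1}\cup\{a_{x1},c_x,a_{x3}\}\cup V_{x3}$ meets that bag and is apart from $V_{x2}$. It therefore supplies one more independent vertex.

So the decomposition must depend on $b$. The example also suggests an obstruction, namely deep branching with many branches at each step.

**Definition 8.** Connected sets $W_1,\dots,W_n$ are *asteroidal* if there are connected sets $L_i\supseteq W_i$, all sharing a vertex, such that $L_i$ is apart from $W_j$ whenever $i\ne j$.

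This is a variant of the classical notion of an asteroidal set. The property is preserved if we discard some of the $W_i$ or replace them by connected subsets.

**Definition 9.** Let $n\ge2$. An *$n$-spider of height $0$* is a single vertex. If $W_1,\dots,W_n$ are asteroidal $n$-spiders of height $h$, with witnesses $L_1,\dots,L_n$, then $L_1\cup\dots\cup L_n$ is an *$n$-spider of height $h+1$*.

Whether a set is a spider depends only on the subgraph it induces. The hypergraph $H_{n,h}$ contains an $n$-spider of height $h-1$.

Most of our uses of these definitions go through one observation.

**Lemma 10.** *Let $\mathcal C$ be a family of pairwise apart connected sets, no $n$ of which are asteroidal. Let $Q$ be connected and apart from all of them. Then every set $X\subseteq N(Q)\cap\bigcup_{C\in\mathcal C}N(C)$ is covered by fewer than $n$ of the sets $N(C)$.*

*Proof.* Take a minimal cover $N(C_1),\dots,N(C_k)$. For each $i$, some $x_i\in X$ lies in $N(C_i)$ and in no other member of the cover. The sets $L_i=C_i\cup\{x_i\}\cup Q$ show that $C_1,\dots,C_k$ are asteroidal. Hence $k<n$. ∎

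### 3.2 Main Theorems

Our upper bound is a statement about arbitrary graphs and polymatroids.

**Theorem 11.** *If $G$ contains no $n$-spider of height $h$, then every polymatroid $b$ on $V(G)$ satisfies*
$$\mathrm{pw}_b(G)\le 46\,h\,n^4\cdot\mathrm{tw}_b(G).$$

In the other direction, vertex weights are enough to detect a spider.

**Lemma 12.** *If a hypergraph $H$ contains an $n$-spider of height $n$, then $\mathrm{apw}(H)\ge(n-2)/8$.*

We prove Lemma 12 in Section 3.3, and Theorem 11 in Sections 3.4 and 3.5.

**Corollary 13.** *Every hypergraph $H$ satisfies*
$$\mathrm{spw}(H)\le46\,\bigl(8\,\mathrm{apw}(H)+3\bigr)^5\,\mathrm{subw}(H)=O\bigl(\mathrm{apw}(H)^9\bigr).$$

*Proof.* Let $n=\lfloor8\,\mathrm{apw}(H)\rfloor+3$. By Lemma 12, there is no $n$-spider of height $n$. Apply Theorem 11 to each edge-dominated polymatroid, and then apply Theorem 2. ∎

**Theorem 14.** *For any class $\mathcal H$ of hypergraphs, the following are equivalent.*

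1. *There are a function $f$ and a constant $c$ such that the solutions of every instance on every $H\in\mathcal H$ are represented by a read-once program of size at most $f(H)N^c$.*
2. *$\mathcal H$ has bounded adaptive pathwidth.*
3. *$\mathcal H$ has bounded submodular width, and for some $n$ no member contains an $n$-spider of height $n$.*
4. *$\mathcal H$ has bounded submodular pathwidth.*

*Proof.* Lemma 6 gives $1\to2$. Theorem 2 and Lemma 12 give $2\to3$. Theorem 11 gives $3\to4$, and Lemma 5 gives $4\to1$. ∎

### 3.3 Proof of the Lower Bound

We associate with each spider $W$ a *root* and an indexed family of paths. At height $0$, the root is the only vertex and there are no paths. At a greater height, the root $o$ is a vertex common to $L_1,\dots,L_n$. For each $i$ choose an induced path $P_i$ in $L_i$ from $o$ to the root of $W_i$. The paths of $W$ are $P_1,\dots,P_n$ together with the paths of all the $W_i$.

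Let $\Sigma(W)\subseteq W$ be the connected set formed by the root and the paths.

*An edge $e$ of $H$ meets at most $n+h$ paths of a spider of height $h$.* If $e$ meets no $W_j$, it can meet only $P_1,\dots,P_n$. If it meets $W_j$, then $e\subseteq N[W_j]$, so $e$ misses every $L_i$ with $i\ne j$. It can then meet only $P_j$ and paths of $W_j$, and induction applies.

*In any path decomposition, some bag meets $\Sigma(W)$ and meets at least $h(n/2-1)$ paths of $W$.* This is clear for $h=0$. For $h>0$, let $x_i$ be the position of a bag given by induction for $W_i$. Let $y$ be the position of a bag containing $o$. By symmetry, assume that $x_i\ge y$ for at least $n/2$ indices, and among these let $j$ minimize $x_j$.

For each other such index $i$, the connected set $P_i\cup\Sigma(W_i)$ meets the bags at $y$ and $x_i$. It therefore meets the bag at $x_j$, in a vertex of $P_i$ or of a path of $W_i$. This adds at least $n/2-1$ paths to those counted for $W_j$.

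Now take $h=n$, and let $\mu(v)$ be the number of paths through $v$ divided by $4n$. An edge of $H$ contains at most two vertices of an induced path, so $\mu(e)\le1$. Every path decomposition has a bag of weight at least $n(n/2-1)/(4n)=(n-2)/8$. This proves Lemma 12. ∎

### 3.4 Upper bound for one family of terminals

The following lemma is the central step. Its proof subtracts a vector from the cost function and recurses, in the manner of the local-ratio method [1].

**Lemma 15.** *Let $n\ge2$ and $w,\pi\ge0$. Let $\mathcal T$ be a family of pairwise apart connected sets in $G=(V,E)$, no $n$ of which are asteroidal, and put $U=\bigcup_{T\in\mathcal T}N(T)$. Suppose that a polymatroid $b$ satisfies $b(N(T))\le w$ for all $T\in\mathcal T$, and that $\mathrm{pw}_b(V\setminus U)\le\pi$. Then*
$$\mathrm{pw}_b(G)\le\pi+15n^4w.$$

*Proof.* We use induction on $|V|$, for all choices of the other data at once. Call the members of $\mathcal T$ *terminals*. Each is a component of $G-U$.

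Call $R\subseteq V$ a *region* if $N(R)\subseteq U$. Deleting vertices of $U$ from a region gives a region, and so does taking a component. A terminal that meets $N[R]$ lies inside $R$. Hence every vertex of $U\cap R$ is adjacent to a terminal inside $R$.

It follows that $G[R]$, with the terminals it contains, satisfies the hypotheses of the lemma, with $U\cap R$ in the role of $U$. In particular, a region without terminals has $\mathrm{pw}_b$ at most $\pi$.

By induction and (2), we may assume that $G$ is connected, that $U\ne\emptyset$, and that $b(\{u\})>0$ for all $u\in U$.

**Step 1: strength.** For $u\in U$, define
$$s(u)=\max\bigl\{\mu(V):\ \mu\in P(b),\ \ \mu(N(T))\ge\mu(V)/n\text{ for every terminal }T\text{ with }u\in N(T)\bigr\}.$$
Putting weight $b(\{u\})$ on $u$ alone shows that $s(u)\ge b(\{u\})$. Since $\mu(N(T))\le w$, we also have $s(u)\le nw$.

For $t>0$ let $D_t=\{u\in U:s(u)<t\}$. We show that
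$$b(N(T)\cap D_t)<t\qquad\text{for every terminal }T. \tag{3}$$
Suppose that $W=N(T)\cap D_t$ has $b(W)\ge t$. Choose $\mu\in P(b)$ supported on $W$ with $\mu(V)=b(W)$. Each $u\in W$ has $s(u)<\mu(V)$. So there is a terminal $T_u$ with $u\in N(T_u)$ and $\mu(N(T_u))<\mu(V)/n$.

None of these terminals is $T$, because $\mu(N(T))=\mu(V)$. By Lemma 10 with $Q=T$, fewer than $n$ of the sets $N(T_u)$ cover $W$. Their total weight is less than $\mu(V)$, a contradiction.

**Step 2: the inner induction.** Call a region $R$ *$t$-linked* if at most one component of $G[R\setminus D_t]$ contains terminals. We prove that, for $0<t\le2nw$, every $t$-linked region satisfies
$$\mathrm{pw}_b(R)\le\pi+15n^4w-7n^3t. \tag{4}$$
This suffices. Indeed, for $t=\min_u s(u)$ the set $D_t$ is empty, so $V$ is $t$-linked.

If $nw<t\le2nw$, then $D_t=U$, and $R$ contains at most one terminal. Hence $b(U\cap R)\le w$ and $\mathrm{pw}_b(R)\le\pi+w$, which gives (4).

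Now let $t\le nw$, and assume (4) for $2t$. We may assume that $R$ is connected and contains a terminal. Let $K$ be the component of $G[R\setminus D_t]$ that contains the terminals of $R$.

*In Steps 3 and 4, all neighborhoods are taken in $G[R]$.* Put $D=D_{2t}\cap R$. A *cluster* is a component of $G[R\setminus D]$ that contains a terminal. Clusters are pairwise apart, lie inside $K$, and have their neighborhoods in $D$. No $n$ clusters are asteroidal, since choosing a terminal in each would give $n$ asteroidal terminals.

**Step 3: cheap boundaries.** For a connected set $L\subseteq R$, delete $N[C]$ from $G[R]$ for every cluster $C$ that is apart from $L$. Let $Q(L)$ be the component of what remains that contains $L$.

The set $Q(L)$ grows with $L$. It contains every cluster that is not apart from $L$, and it is apart from all the other clusters. We show that
$$N(Q(L))\subseteq D\qquad\text{and}\qquad b(N(Q(L)))\le4n^2t. \tag{5}$$

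Write $Q=Q(L)$. Every vertex of $N(Q)$ lies in $N(C)\subseteq D$ for some cluster $C$ apart from $Q$. By Lemma 10, fewer than $n$ such clusters suffice. Fix one of them and consider $X=N(Q)\cap N(C)$. Every vertex of $X$ is adjacent to a terminal in $R$.

- The terminals inside $C$ are apart from $Q$. By Lemma 10 applied to $Q$, fewer than $n$ of their neighborhoods cover the part of $X$ adjacent to them.
- The terminals outside $C$ are apart from $C$. By Lemma 10, with $C$ in the role of $Q$, fewer than $n$ of their neighborhoods cover the rest of $X$.

So $N(Q)$ is covered by at most $2n^2$ sets $N(T)\cap D_{2t}$. Each costs less than $2t$ by (3), which proves (5).

**Step 4: the sweep.** Order $K$ as $v_1,\dots,v_k$ so that each $L_i=\{v_1,\dots,v_i\}$ is connected. Put $L_0=R_0=\emptyset$ and $R_i=Q(L_i)$. These sets increase, and $R_k=R$ because no cluster is apart from $K$. By Lemma 3 and (5),
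$$\mathrm{pw}_b(R)\le8n^2t+\max_i\mathrm{pw}_b(Z_i),\qquad\text{where } Z_i=R_i\setminus N[R_{i-1}]. \tag{6}$$
We have $N(Z_i)\subseteq D$. So $Z_i$ is a region, and it contains every cluster it meets. Such a cluster $C$ is apart from $L_{i-1}$ but not from $L_i$, and hence $v_i\in N[C]$.

If $v_i\notin D$, then every cluster in $Z_i$ contains $v_i$. There is at most one such cluster, so $Z_i$ is $2t$-linked.

Suppose instead that $u=v_i\in D$. Since $u\in K$, we have $t\le s(u)<2t$. Call a cluster in $Z_i$ *long* if it contains a terminal that is not adjacent to $u$.

There are fewer than $n$ long clusters. Otherwise, choose one such terminal from each of $n$ long clusters $C$. The sets $C\cup\{u\}$ would show that these terminals are asteroidal.

Let
$$S=\{u\}\cup\bigcup_{C\text{ long}}N(Q(C)).$$
By (5) and the bound $b(\{u\})\le s(u)$, we have $S\subseteq D$ and $b(S)\le2t+4n^2(n-1)t$.

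Consider a component $Y$ of $G[Z_i\setminus S]$. If $Y$ contains a long cluster $C$, then $Y\subseteq Q(C)$, which contains no other cluster. In that case $Y$ is $2t$-linked. Otherwise, every terminal in $Y$ is adjacent to $u$.

Since $8n^2+2+4n^2(n-1)\le7n^3$, inequalities (2) and (6) give
$$\mathrm{pw}_b(R)\le7n^3t+\max_Y\mathrm{pw}_b(Y), \tag{7}$$
where each $Y$ is a region of one of two kinds:

- (a) $Y$ is $2t$-linked;
- (b) every terminal in $Y$ is adjacent to a common vertex $u\in U\setminus Y$ with $s(u)\ge t$.

**Step 5: paying for the sweep.** We show that regions of both kinds satisfy
$$\mathrm{pw}_b(Y)\le\pi+15n^4w-14n^3t. \tag{8}$$
For kind (a), this is (4) for $2t$.

For kind (b), scale down a vector attaining $s(u)$. This gives $\mu\in P(b)$ with $\mu(V)=t$ and $\mu(N(T))\ge t/n$ for every terminal $T\subseteq Y$. By (1), these terminals satisfy $b^\mu(N(T))\le w-t/n$, and this bound is nonnegative. Also $b^\mu\le b$, so $\mathrm{pw}_{b^\mu}(Y\setminus U)\le\pi$.

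As $|Y|<|V|$, the outer induction applies to $G[Y]$ and the restriction of $b^\mu$. Using (1) again,
$$\mathrm{pw}_b(Y)\le t+\mathrm{pw}_{b^\mu}(Y)\le t+\pi+15n^4(w-t/n),$$
which implies (8). Finally, (7) and (8) give (4). ∎

### 3.5 Upper bound for spider-free graphs

We now prove Theorem 11. Fix $n$ and a tree decomposition whose bags have cost at most $w=\mathrm{tw}_b(G)$. It restricts to every induced subgraph.

Let $\pi_h$ be the largest value of $\mathrm{pw}_b(X)$ over sets $X$ containing no $n$-spider of height $h$. Then $\pi_0=0$, and it suffices to show that
$$\pi_{h+1}\le\pi_h+46n^4w.$$
Passing to an induced subgraph, assume that $G$ has no $n$-spider of height $h+1$. Below, "spider" means an $n$-spider of height $h$.

A *candidate* is a connected set that contains a spider and whose neighborhood is covered by at most three bags. Let $\mathcal T$ be a family of pairwise apart candidates of maximum cardinality, and put $U=\bigcup_{T\in\mathcal T}N(T)$. No $n$ members of $\mathcal T$ are asteroidal, since their spiders would yield an $n$-spider of height $h+1$.

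**Lemma 16.** *For every component $C$ of $G-U$, some $6n+1$ or fewer bags together meet all spiders in $C$.*

*Proof.* Either $C\in\mathcal T$, or $C$ is apart from all members of $\mathcal T$. In both cases $N(C)$ is covered by at most $3n$ bags, using Lemma 10 in the second.

Root the decomposition tree, and close the set of nodes of these bags under lowest common ancestors. By the standard properties of this closure (see [5]), the resulting set $M$ has at most $6n$ nodes, and every component of the tree minus $M$ is adjacent to at most two nodes of $M$.

Let $S$ be the union of the bags of $M$. Each component of $G-S$ has its neighborhood covered by at most two bags. Since $N(C)\subseteq S$, each such component lies inside $C$ or is disjoint from it.

For a spider in $C\setminus S$, the nodes whose bags meet it form a subtree. Suppose that two of these subtrees are disjoint. Then they lie on opposite sides of some tree edge. The intersection $A$ of the two bags at that edge avoids both spiders and separates them.

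The components of $G-(S\cup A)$ containing the two spiders are therefore candidates. They are apart and lie inside $C$. Adding both to $\mathcal T$, and removing $C$ if it was a member, contradicts the choice of $\mathcal T$.

So the subtrees pairwise intersect. By the Helly property of subtrees, one further bag meets all spiders in $C\setminus S$. ∎

Lemma 16 and (2) give $\mathrm{pw}_b(V(G)\setminus U)\le\pi_h+(6n+1)w$. Every $T\in\mathcal T$ has $b(N(T))\le3w$. By Lemma 15,
$$\mathrm{pw}_b(G)\le\pi_h+(6n+1)w+45n^4w\le\pi_h+46n^4w.$$
This proves Theorem 11. ∎

## 4. Discussion and Future Work

Theorem 14 separates two causes of large submodular pathwidth. One is large submodular width, which depends on the hyperedges. The other is a large spider, which depends only on the primal graph.

Submodularity is needed in Theorem 11. Let the cost of a set be its independence number, which is monotone and subadditive. Under this cost, the hypergraphs $H_{3,h}$ have treewidth $1$ and pathwidth at least $h$. Yet by Example 7 and Lemma 12, they all exclude one fixed size of spider.

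We have not optimized the exponent in Corollary 13, and we do not know whether the two pathwidths are within a constant factor of each other. Our classification also restricts only the hypergraph. It would be interesting to extend it to classes of queries in which several constraints must use the same relation.

## Appendix A. Proof of Lemma 5

We split the solutions into nearly uniform parts, as in [3, 9]. Suppose that $H$ has $k$ vertices and $q$ edges, so that there are at most $N^q$ solutions. Put $w=\mathrm{spw}(H)$ and $F=(q+1)^{2^k}$.

Let $S$ be a nonempty set of solutions. For $g\in S$ and a vertex set $X$, let $p(g,X)$ be the fraction of $S$ that agrees with $g$ on $X$. Classify $g$ by the integers
$$a_X=\lfloor-\log_N p(g,X)\rfloor\in\{0,\dots,q\}.$$
The largest class $S'$ has at least $|S|/F$ members. It has at most $N^{a_X+1}$ distinct restrictions to $X$.

Let $b(X)$ be the entropy, to base $N$, of the restriction to $X$ of a uniformly random member of $S'$. This is an edge-dominated polymatroid. Each restriction has probability at most $FN^{-a_X}$, so $b(X)\ge a_X-\log_NF$. Hence there is a path decomposition, with at most $k$ bags, such that $S'$ has at most $FN^{w+1}$ restrictions to each bag.

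Add an empty bag at each end, and create a node for every restriction to every bag. Join agreeing nodes of consecutive bags by a chain of arcs that assigns the newly introduced variables. The resulting program has size $O(k^2F^2N^{2w+2})$, and it represents every member of $S'$. It represents only solutions, since every edge of $H$ lies in a bag.

Start with all solutions, and repeatedly remove $S'$ from $S$. This ends after at most $1+Fq\ln N$ rounds. Identifying the sources and identifying the sinks of the resulting programs proves the lemma. ∎

## Appendix B. Proof of Lemma 6

We combine a rectangle argument on a random instance, as in [2], with a weighted form of Razgon's comparison of matching width and pathwidth [11]. Let $H$ have vertex set $V$ with $|V|=k$, and let $\mu$ attain $p=\mathrm{apw}(H)$. A *cover* of $X\subseteq V$ is a vertex set meeting every primal edge between $X$ and $V\setminus X$.

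**Every ordering has an expensive prefix.** Suppose that every prefix $X_i=\{v_1,\dots,v_i\}$ of some ordering has a cover of weight at most $a$. We show that $p\le2a+1$.

An *$i$-separation* is a pair $(A,B)$ with $X_i\subseteq A$, $V\setminus X_i\subseteq B$, and no primal edge between $A\setminus B$ and $B\setminus A$. Its weight is $\mu(A\cap B)$. The covers give $i$-separations of weight at most $a$.

Suppose that $(A',B')$ and $(A,B)$ have minimum weight for $i-1$ and $i$, respectively. Then $(A\cap A',B\cup B')$ and $(A\cup A',B\cap B')$ are separations for $i-1$ and $i$ with the same total weight. So both have minimum weight. Starting from $(A_0,B_0)=(\emptyset,V)$, we can therefore choose minimum separations with $A_i$ increasing and $B_i$ decreasing.

The sets $A_i\cap B_{i-1}$ form a path decomposition. Each lies in $(A_{i-1}\cap B_{i-1})\cup(A_i\cap B_i)\cup\{v_i\}$. Thus $p\le2a+1$.

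**The instance.** For a large integer $M$, give $v$ a domain of size $\lceil M^{\mu(v)}\rceil\le M$. For each primal edge, allow each pair of values independently with probability $1/2$. Let $R_e$ consist of the tuples all of whose pairs are allowed. Then $N\le2^kM$.

Put $\varepsilon=2^{-k^2-1}$ and $\ell=\lceil3\log_2M\rceil$. The expected fraction of assignments that are solutions is at least $2\varepsilon$. So this fraction is at least $\varepsilon$ with probability at least $\varepsilon$.

The probability that some primal edge allows all pairs between two sets of $\ell$ values is at most $k^2M^{2\ell}2^{-\ell^2}$, which tends to $0$. Fix an instance with solution fraction at least $\varepsilon$ and with no such pair of sets.

**Counting nodes.** Take a read-once program for this instance, and a node $x$ on a source–sink path. All paths from the source to $x$ assign the same set $X_x$ of variables. The assignments spelled by paths through $x$ form a Cartesian product across the partition $(X_x,V\setminus X_x)$.

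Let $C_x$ be the set of variables that take fewer than $\ell$ values in this product. By the choice of the instance, $C_x$ is a cover of $X_x$. The product contains at most an $\ell^kM^{-\mu(C_x)}$ fraction of all assignments.

By the first part of the proof, every source–sink path has a node with $\mu(C_x)\ge(p-1)/2$. The program therefore has at least $\varepsilon\ell^{-k}M^{(p-1)/2}$ nodes on source–sink paths. Letting $M$ grow gives $c\ge(p-1)/2$. ∎
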